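\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[subsection]{Remarks}
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@subsection
\makeatother

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fW}{\mathfrak{W}}

\title[The composition theorem for ultradifferentiable classes]
{A short proof of the composition theorem for ultradifferentiable classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Rainer and Schindl that
describes which ultradifferentiable classes $\cE^{[\fM]}$ are stable under
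composition. One cosine series and one entire function settle the Roumieu and
the Beurling case together, and no functional analysis is used. The hypothesis
of derivation closedness turns out to be superfluous. The versions for weight
sequences and for weight functions are deduced.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the theorem of Rainer and Schindl
\cite[Theorems 4.9 and 4.11]{RS14} on composition of ultradifferentiable
mappings. Our aim is a short proof that works for classes of Roumieu and of
Beurling type at the same time.

The classes in question are given by a family $\fM=\{M^\lambda\}$ of sequences,
called a weight matrix, and by bounds
\[
  \|f^{(k)}(x)\|\le C\rho^k\,k!\,M^\lambda_k
\]
on compact sets. The bounds are required for some $\lambda$ and $\rho$ in the
Roumieu class $\cE^{\{\fM\}}$, and for all $\lambda$ and $\rho$ in the Beurling
class $\cE^{(\fM)}$. The theorem deals with derivation closed classes that
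contain the entire functions. It identifies stability under composition with
holomorphic closedness and with two conditions on $\fM$. The \emph{root
condition} asks that $(M^\lambda_k)^{1/k}$ be almost increasing in $k$, up to a
change of $\lambda$. The \emph{(FdB)-property} bounds the products that occur
in Fa\`a di Bruno's formula.

The substantial part is the necessity of the root condition, for which there
have been two separate arguments. In the Roumieu case one composes $1/(1-z)$
with a characteristic function of the class, a trigonometric series as in Bang
\cite{Bang}, and observes that no cancellation occurs in the Taylor
coefficients. This is the method of Siddiqi \cite{Siddiqi}; see also Rudin
\cite{Rudin}. A concise version for a single Roumieu sequence was given by
P\"oschel \cite{Poeschel}. In the Beurling case \cite{RS14} follows Bruna
\cite{Bruna}. The Fr\'echet algebra $\cE^{(\fM)}(\R)$ is shown to be locally
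m-convex by the theorem of Mitiagin, Rolewicz, and \.Zelazko \cite{MRZ}. The
resulting seminorm inequalities are tested on exponentials and translated back
to $\fM$ through associated functions. Inverse closedness is treated in
\cite{RS16} by means of an auxiliary algebra and a second m-convexity theorem.

We replace all of this by one construction, see
Proposition~\ref{prop:nec}. If the root condition fails, then for suitable
$a_n,t_n>0$ and positive integers $l_n$ we set
\[
  g(x)=\sum_{n\ge1}a_n\big(\cos(2^{-n}t_nx)-1\big),
  \qquad
  F(z)=\sum_{n\ge1}(2^{-n}z)^{l_n}.
\]
Then $g$ is in the class and $F$ is entire, but neither $F\circ g$ nor
$1/(1-g)$ is in the class. The form of the series and the use of positivity
come from the Roumieu argument above; exponentials attached to violations of a
growth condition are also used in \cite{FG} and \cite[Theorem 6.3]{RS14}. The
point here is that $g$ need not be characteristic. Its $n$th term has to
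produce only one large Taylor coefficient. So we may damp its frequency and
take it from the $n$th of a decreasing family of weights, which puts $g$ into
the Beurling class.

The passage from the root condition to the (FdB)-property uses derivation
closedness in \cite{RS14,RS16,Poeschel,JMSS}. We keep the count of exponents
from \cite{RS14}, but obtain the required shift of indices from convexity
alone, see Proposition~\ref{prop:suff}. This takes two inequalities and removes
the hypothesis. The remaining implications are standard and are proved in the
usual way.

The result is Theorem~\ref{thm:main}. It contains
\cite[Theorems 4.9 and 4.11]{RS14}, with one necessary correction: the Beurling
class of entire functions is stable under composition without being
holomorphically closed. We show that it is the only exception, see also
Remarks~\ref{rem}.

Sections~\ref{sec:ws} and~\ref{sec:wm} contain the whole proof. In
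Sections~\ref{sec:seq} and~\ref{sec:wf} we deduce the characterizations for
arbitrary positive sequences \cite[Theorem 3.2]{RS14} and for weight functions
\cite[Theorems 6.3 and 6.5]{RS14}. No result of \cite{RS14} is used. Continuity
of the composition operator, which is also studied there, is not discussed.

\subsection*{Notation and conventions}
The notation follows \cite{RS14}; in particular $0\in\N$. Square brackets stand
for braces throughout a statement, or for parentheses throughout. For positive
sequences, $M\le N$ is meant termwise, $M\preceq N$ means
$\sup_{k\ge1}(M_k/N_k)^{1/k}<\infty$, and $M\approx N$ means
$M\preceq N\preceq M$.

Let $g$ range over the real valued functions of a class, on open subsets of
any $\R^d$, and identify $\CC$ with $\R^2$. The class is \emph{holomorphically
closed} if it contains $F\circ g$ whenever $F$ is holomorphic near the range of
$g$. We say that \emph{entire functions operate} if this holds for entire $F$.
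The class is \emph{inverse closed} if it contains $1/g$ whenever $g$ has no
zeros. \emph{Stability under composition} refers to mappings between open
subsets of Euclidean spaces of arbitrary dimensions.

\section{Weight sequences and the root condition}\label{sec:ws}

\subsection{Weight sequences}
For $M\in\R_{>0}^\N$, a smooth mapping $f$, a compact subset $K$ of its domain,
and $\rho>0$, put
\[
  \|f\|^M_{K,\rho}:=\sup_{x\in K,\;k\in\N}\frac{\|f^{(k)}(x)\|}{\rho^k\,k!\,M_k}.
\]
The mapping $f$ is of class $\cE^{\{M\}}$, resp.\ $\cE^{(M)}$, if for each $K$
this is finite for some, resp.\ all, $\rho$. We set
\begin{align*}
  c(M,N)&:=\sup_{1\le j\le k}\frac{M_j^{1/j}}{N_k^{1/k}},\\
  M^\circ_k&:=\max\{M_jM_{\alpha_1}\cdots M_{\alpha_j}:
      \alpha_i\ge1,\ \alpha_1+\dots+\alpha_j=k\},\qquad M^\circ_0:=1.
\end{align*}

We call $M$ a \emph{weight sequence} if $M_0=1$, the sequence $\log(k!M_k)$ is
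convex, and $(k!M_k)^{1/k}\to\infty$. Convexity is used in three ways. First,
$(k!M_k)^{1/k}$ increases. Since $k/e\le k!^{1/k}\le k$, this gives
\begin{equation}\label{eq:root}
  M_p^{1/p}\le 2e\,M_q^{1/q}\qquad\text{for }1\le p\le q\le2p.
\end{equation}
Second, $p!M_p\,q!M_q\le s!M_s\,(p+q-s)!M_{p+q-s}$ if $s\le\min\{p,q\}$. Since
$s!(p+q-s)!\le(p+q)!\le2^{p+q}p!q!$, this gives
\begin{equation}\label{eq:spread}
  M_pM_q\le2^{p+q}M_sM_{p+q-s}\qquad\text{for }0\le s\le\min\{p,q\}.
\end{equation}
Third, there is a supporting line at each $j$. That is, there are $a,t>0$ with
\begin{equation}\label{eq:support}
  at^p\le p!M_p\quad\text{for all }p\in\N,\qquad at^j=j!M_j.
\end{equation}

\begin{proposition}\label{prop:nec}
Let $\dots\le L^2\le L^1\le N^1\le N^2\le\cdots$ be weight sequences with
$c(L^n,N^n)=\infty$ for all $n$. Then there exist a function $g\le0$ in
$\bigcap_n\cE^{(L^n)}(\R)$ and an entire function $F$ such that both
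$h=F\circ g$ and $h=1/(1-g)$ satisfy
\[
  \|h\|^{N^m}_{\{0\},\rho}=\infty\qquad\text{for all }m\ge1,\ \rho>0.
\]
\end{proposition}

\begin{proof}
Consider the quotients in the definition of $c(L^n,N^n)$. By \eqref{eq:root},
those with $k<2j$ are at most $2e$. In the others we may replace $j$ by $2j$,
and $k$ by the largest multiple of $2j$ not exceeding $k$, and lose at most a
factor $(2e)^2$. Hence there are an even $j_n\ge2$ and a multiple
$k_n=l_nj_n$, $l_n\ge1$, whose quotient is at least $8^n$:
\begin{equation}\label{eq:bad}
  (L^n_{j_n})^{l_n}\ge8^{nk_n}N^n_{k_n}.
\end{equation}
Choose $a_n,t_n$ as in \eqref{eq:support} for the sequence $L^n$ and the index
$j_n$, and put
\[
  g(x):=\sum_{n\ge1}a_n\big(\cos(2^{-n}t_nx)-1\big),
  \qquad
  F(z):=\sum_{n\ge1}(2^{-n}z)^{l_n}.
\]
The function $F$ is entire, since its $n$th term has modulus at most
$2^{-n}|z|$ once $2^n\ge|z|$.

For $p,m\ge1$, the sup norms of the $p$th derivatives of the terms of $g$ with
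$n>m$ add up to at most
\[
  \sum_{n>m}2^{-np}\,p!L^n_p\le2^{-mp}\,p!L^m_p.
\]
All terms vanish at $0$, so the series converges in $C^\infty(\R)$. The first
$m$ terms contribute at most $C_m^p$ to $|g^{(p)}|$, for some constant $C_m$,
while $(p!L^m_p)^{1/p}\to\infty$. Thus
$\sup_\R|g^{(p)}|=O(2^{-mp}\,p!L^m_p)$ as $p\to\infty$, for every $m$. As the
$L^m$ decrease, $g$ lies in every $\cE^{(L^n)}(\R)$.

The Taylor series of $g$ at $0$ is $G(ix)$, where $G$ is the formal power series
\[
  G(y)=\sum_{p=2,4,\dots}\gamma_py^p,\qquad
  \gamma_p=\frac1{p!}\sum_{n\ge1}a_n(2^{-n}t_n)^p>0.
\]
By \eqref{eq:support}, $\gamma_{j_n}\ge2^{-nj_n}L^n_{j_n}$. Let $\Phi(z)$ be
$F(z)$ or $1/(1-z)$. In both cases the Taylor coefficients of $\Phi$ are
nonnegative, and that of $z^{l_n}$ is at least $2^{-nl_n}$. The Taylor series
of $h=\Phi\circ g$ is $(\Phi\circ G)(ix)$. We keep a single term in the
coefficient of $y^{k_n}$ in $\Phi\circ G$ and use \eqref{eq:bad}:
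\[
  \frac{|h^{(k_n)}(0)|}{k_n!}\ge2^{-nl_n}\gamma_{j_n}^{l_n}
  \ge4^{-nk_n}(L^n_{j_n})^{l_n}\ge2^{nk_n}N^n_{k_n}.
\]
So $\|h\|^{N^m}_{\{0\},\rho}\ge(2^n/\rho)^{k_n}$ for all $n\ge m$, and the right
side tends to infinity.
\end{proof}

\begin{proposition}\label{prop:suff}
If $M,N$ are weight sequences with $c(M,N)<\infty$, then $M^\circ\preceq N$.
\end{proposition}

\begin{proof}
Let $\alpha_1+\dots+\alpha_j=k$, where $\alpha_1$ is the largest part. Put
$R:=c(M,N)N_k^{1/k}$, so that $M_p\le R^p$ for $0\le p\le k$, and put
$D:=\max\{1,M_1,M_2^{1/2}\}$. We have $j+\alpha_1-1\le k$, and $2\alpha_i\le k$
for $i\ge2$. So \eqref{eq:spread}, with $s=1$ and with $s=2$, gives
\begin{align*}
  M_jM_{\alpha_1}&\le2^{j+\alpha_1}M_1M_{j+\alpha_1-1}
      \le2^{j+\alpha_1}DR^{j+\alpha_1-1},\\
  M_{\alpha_i}&\le2^{\alpha_i}(M_2M_{2\alpha_i-2})^{1/2}
      \le2^{\alpha_i}DR^{\alpha_i-1}\qquad(i\ge2).
\end{align*}
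(If $\alpha_i=1$, skip the middle term and use $M_1\le D$.) The exponents of
$R$ add up to $k$. Therefore
\[
  M_jM_{\alpha_1}\cdots M_{\alpha_j}\le2^{j+k}D^jR^k
  \le\big(4D\,c(M,N)\big)^kN_k.\qedhere
\]
\end{proof}

\section{Stability under composition of
\texorpdfstring{$\cE^{[\fM]}$}{weight matrix classes}}\label{sec:wm}

\subsection{Weight matrices}
Let $\emptyset\ne\Lambda\subseteq\R$. A family
$\fM=\{M^\lambda:\lambda\in\Lambda\}$ of weight sequences is a \emph{weight
matrix} if $M^\lambda\le M^\mu$ for $\lambda\le\mu$. A smooth mapping $f$ is of
class $\cE^{\{\fM\}}$, resp.\ $\cE^{(\fM)}$, if for each compact $K$ we have
$\|f\|^{M^\lambda}_{K,\rho}<\infty$ for some, resp.\ all, pairs
$(\lambda,\rho)$. The root condition and the (FdB)-property read as follows:
\begin{align*}
 (\fM_{\{\mathrm{rai}\}})&\quad
   \forall\lambda\ \exists\mu:\ c(M^\lambda,M^\mu)<\infty,&
 (\fM_{\{\mathrm{FdB}\}})&\quad
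   \forall\lambda\ \exists\mu:\ (M^\lambda)^\circ\preceq M^\mu,\\
 (\fM_{(\mathrm{rai})})&\quad
   \forall\lambda\ \exists\mu:\ c(M^\mu,M^\lambda)<\infty,&
 (\fM_{(\mathrm{FdB})})&\quad
   \forall\lambda\ \exists\mu:\ (M^\mu)^\circ\preceq M^\lambda.
\end{align*}
For the constant sequence $1$, Cauchy's estimates show that $\cE^{\{1\}}$ is the
real analytic class, and that $\cE^{(1)}$ consists of the mappings that are
locally restrictions of entire ones.

\begin{theorem}\label{thm:main}
Let $\fM$ be a weight matrix. Assume that $\liminf_k(M^\lambda_k)^{1/k}>0$ for
some $\lambda$ in the Roumieu case, and for all $\lambda$ in the Beurling case.
Then the following are equivalent:
\begin{enumerate}[$(1)$]
  \item $\cE^{[\fM]}$ is stable under composition.
  \item Entire functions operate on $\cE^{[\fM]}$.
  \item $(\fM_{[\mathrm{rai}]})$ holds.
  \item $(\fM_{[\mathrm{FdB}]})$ holds.
\end{enumerate}
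Except in the Beurling case with $\cE^{(\fM)}=\cE^{(1)}$, they are also
equivalent to each of:
\begin{enumerate}[$(1)$]
  \setcounter{enumi}{4}
  \item $\cE^{[\fM]}$ is holomorphically closed.
  \item $\cE^{[\fM]}$ is inverse closed.
\end{enumerate}
\end{theorem}

The assumption gives $\cE^{\{1\}}\subseteq\cE^{\{\fM\}}$, resp.\
$\cE^{(1)}\subseteq\cE^{(\fM)}$. It enters only in $(1)\Rightarrow(2)$ and
$(1)\Rightarrow(5)$.

\begin{proof}
$(1)\Rightarrow(2)$ The restrictions of entire functions belong to
$\cE^{[\fM]}$.

$(2)\Rightarrow(3)$ and $(6)\Rightarrow(3)$ Suppose that (3) fails at
$\lambda$. In the Roumieu case take $L^n:=M^\lambda$ and $N^n:=M^{\mu_n}$, where
$\lambda\le\mu_1\le\mu_2\le\cdots$ is cofinal in $\Lambda$. In the Beurling
case take $L^n:=M^{\mu_n}$ and $N^n:=M^\lambda$, where
$\lambda\ge\mu_1\ge\mu_2\ge\cdots$ is coinitial in $\Lambda$.
Proposition~\ref{prop:nec} yields $g\in\cE^{[\fM]}(\R)$ with $1-g\ge1$ and an
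entire $F$ such that neither $F\circ g$ nor $1/(1-g)$ is of class
$\cE^{[\fM]}$.

$(3)\Rightarrow(4)$ This is Proposition~\ref{prop:suff}.

$(4)\Rightarrow(1)$ Suppose that $M^\circ_k\le H^kN_k$ for all $k$, that
$\|g\|^M_{K,\rho}\le A$, and that $\|f\|^M_{g(K),\sigma}\le B$, where $A,B>0$.
For $x\in K$ and $k\ge1$, Fa\`a di Bruno's formula gives
\begin{align*}
  \frac{\|(f\circ g)^{(k)}(x)\|}{k!}
  &\le\sum_{j=1}^k\ \sum_{\substack{\alpha_1+\dots+\alpha_j=k\\ \alpha_i\ge1}}
    \frac{\|f^{(j)}(g(x))\|}{j!}
    \prod_{i=1}^j\frac{\|g^{(\alpha_i)}(x)\|}{\alpha_i!}\\
  &\le B\rho^kM^\circ_k\sum_{j=1}^k\binom{k-1}{j-1}(\sigma A)^j
   \le B\big(H\rho(1+\sigma A)\big)^kN_k.
\end{align*}
In the Roumieu case choose $M\in\fM$ large enough for $f$ and $g$, and then
$N\in\fM$ by (4). In the Beurling case $N\in\fM$ is given and $M\in\fM$ comes
from (4); take $\rho$ arbitrarily small and then $\sigma:=1/A$.

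$(1)\Rightarrow(5)$ It suffices that $\cE^{[\fM]}$ contain the real analytic
functions. This holds in the Roumieu case. It holds in the Beurling case if
$(M^\lambda_k)^{1/k}\to\infty$ for all $\lambda$. If the latter fails for some
$\lambda$, then (3) provides $\mu$ with
\[
  \sup_{j\ge1}(M^\mu_j)^{1/j}
  \le c(M^\mu,M^\lambda)\liminf_k(M^\lambda_k)^{1/k}<\infty.
\]
Then $\cE^{(\fM)}=\cE^{(1)}$, which was excluded.

$(5)\Rightarrow(6)$ Compose with $1/z$.
\end{proof}

\begin{remarks}\label{rem}
(1) The exception is real. The class $\cE^{(1)}$ satisfies (1)--(4) and the
hypotheses of \cite[Theorem 4.11]{RS14}, and it contains $1+x^2$ but not
$1/(1+x^2)$. For this one class, holomorphic closedness in
\cite[Theorems 4.11 and 6.5]{RS14} has to be read as condition (2), which is the
property that the proof of \cite[Theorem 4.11]{RS14} works with. The hypotheses
of \cite{RS16} exclude this class.

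(2) The preprint \cite{Poeschel} asserts that holomorphic closedness and
stability under composition differ in the absence of derivation closedness.
Theorem~\ref{thm:main} shows that they do not differ for Roumieu classes of
weight sequences with $\liminf M_k^{1/k}>0$. The corresponding conditions on
$M$ do differ if convexity is dropped. Let $M_0=1$ and $M_k=R_n^k$ for
$4^n\le k<4^{n+1}$, where $R_n=2^{n4^n}$. Then $M_k^{1/k}$ increases. But the
choice $j=\alpha_1=4^n$, $\alpha_2=\dots=\alpha_j=1$ shows that
$M^\circ_k\ge R_nM_k$ for $k=2\cdot4^n-1$, so $M^\circ\not\preceq M$.
\end{remarks}

\section{Regularization and stability of
\texorpdfstring{$\cE^{[M]}$}{Denjoy--Carleman classes}}\label{sec:seq}

\subsection{Regularized sequences}
Let $M\in\R_{>0}^\N$ satisfy $\liminf M_k^{1/k}>0$; no convexity is assumed.
Put $A_k:=k!M_k$ and
\begin{align*}
  T(t)&:=\sup_{k\in\N}\frac{t^k}{A_k},&
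  A^c_k=k!M^{\flat(c)}_k&:=\sup_{t>0}\frac{t^k}{T(t)},\\
  S(t)&:=\max_{k\le t}\frac{t^k}{A_k},&
  A^o_k=k!M^{\flat(o)}_k&:=\sup_{t\ge k}\frac{t^k}{S(t)}.
\end{align*}
Dividing $M$ by $M_0$ affects none of the statements below, so let $M_0=1$. The
graph of $\log A^c$ lies on the lower convex hull of the graph of $\log A$.
Since $A_k^{1/k}\to\infty$, the two sequences agree at $0$ and at infinitely
many further indices, and $A^c$ is geometric between consecutive such indices.
Every bound $M_k\ge\varepsilon\tau^k$ is inherited by $M^{\flat(c)}$, because
$\varepsilon\tau^kk!$ is log-convex. Thus $M^{\flat(c)}$ is a weight sequence
with $\liminf(M^{\flat(c)}_k)^{1/k}>0$, and $(M^{\flat(c)}_k)^{1/k}\to\infty$
if $M_k^{1/k}\to\infty$.

The next lemma is known, see Cartan \cite{Cartan} and
\cite[Theorem 2.15 and the proof of Theorem 3.2]{RS14}. We include a proof along
classical lines. It uses the following consequence of V.~A.~Markov's
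coefficient bounds \cite{Markov}: a real polynomial $P$ of degree at most $d$
satisfies $|P^{(i)}(0)|\le(d/r)^i\max_{[-r,r]}|P|$ for all $i$ and all $r>0$.

\begin{lemma}\label{lem:reg}
We have $M^{\flat(o)}\approx M^{\flat(c)}$ and
$\cE^{\{M\}}=\cE^{\{M^{\flat(c)}\}}$. If $M_k^{1/k}\to\infty$, then also
$\cE^{(M)}=\cE^{(M^{\flat(c)})}$.
\end{lemma}

\begin{proof}
Choose $b\ge1$ with $A_k\ge(k/b)^k$ for all $k\ge1$. Then $(t/b)^k/A_k\le1$ for
$k>t$, and so
\[
  1\le T(t/b)\le S(t)\le T(t)\le e^{bt}.
\]
It follows that $k^ke^{-bk}\le A^o_k\le b^kA^c_k$ and
$A^c_k\le\max\{A^o_k,k^k\}\le e^{bk}A^o_k$. This is the first assertion.

Given $k$, let $p\le k<q$, where $p,q$ are consecutive indices at which $A$ and
$A^c$ agree. Put $d:=q-p$ and $t:=(A_q/A_p)^{1/d}$. Then $A^c_k=A_pt^{k-p}$, and
$t\ge A_q^{1/q}\ge qM_q^{1/q}/e$ by convexity. Suppose that a smooth real
function $u$ satisfies $|u^{(i)}|\le C\rho^iA_i$ on $[-\delta,\delta]$ for all
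$i$, and that
\begin{equation}\label{eq:room}
  \rho\,\delta\,M_q^{1/q}\ge1.
\end{equation}
Then $r:=d/(e\rho t)\le\delta$. On $[-r,r]$, the Taylor polynomial of $u^{(p)}$
at $0$ of degree $d-1$ is bounded by
\[
  C\rho^pA_p+C\rho^qA_q\frac{r^d}{d!}
  =C\rho^pA_p\Big(1+\frac{(d/e)^d}{d!}\Big)\le2C\rho^pA_p.
\]
Markov's inequality yields
$|u^{(k)}(0)|\le2C\rho^pA_p(e\rho t)^{k-p}\le2C(e\rho)^kA^c_k$.

Let $f\in\cE^{[M]}(U)$, and let $K$ be a compact set whose closed
$\delta$-neighborhood lies in $U$. Apply the estimate to $u(s)=f(x+sv)$ with
$x\in K$ and $|v|=1$. Polarization gives
$\|f^{(k)}(x)\|\le2C(e^2\rho)^kA^c_k$. Condition \eqref{eq:room} holds for all
$k$ if $\rho$ is large. If $M_q^{1/q}\to\infty$, it holds for any given $\rho$
and all large $k$. Hence $f\in\cE^{[M^{\flat(c)}]}(U)$. The converse inclusion
follows from $M^{\flat(c)}\le M$.
\end{proof}

\begin{theorem}\label{thm:seq}
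Let $M\in\R_{>0}^\N$ satisfy $\liminf M_k^{1/k}>0$ in the Roumieu case and
$M_k^{1/k}\to\infty$ in the Beurling case. Let $L$ be either of
$M^{\flat(c)}$, $M^{\flat(o)}$. Then the following are equivalent:
\begin{enumerate}[$(1)$]
  \item $\cE^{[M]}$ is stable under composition.
  \item $\cE^{[M]}$ is holomorphically closed.
  \item $\cE^{[M]}$ is inverse closed.
  \item $L_k^{1/k}$ is almost increasing, i.e., $c(L,L)<\infty$.
  \item $L^\circ\preceq L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (4) and (5) are invariant under $\approx$. By Lemma~\ref{lem:reg} we
may therefore assume that $M=L=M^{\flat(c)}$. Apply Theorem~\ref{thm:main} to
$\fM=\{M\}$. The class contains the real analytic functions, so it is not the
exceptional one.
\end{proof}

\section{Weight functions and stability of
\texorpdfstring{$\cE^{[\omega]}$}{Braun--Meise--Taylor classes}}\label{sec:wf}

\subsection{The associated matrix}
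A \emph{weight function} is a continuous increasing function
$\omega:[0,\infty)\to[0,\infty)$ that vanishes on $[0,1]$, satisfies
$\omega(2t)=O(\omega(t))$ and $\log t=o(\omega(t))$ as $t\to\infty$, and for
which $\varphi(y):=\omega(e^y)$ is convex. Let
$\varphi^*(s):=\sup_{y\ge0}(sy-\varphi(y))$ and
\[
  w(s):=e^{\varphi^*(s)/s}=\sup_{t>0}te^{-\omega(t)/s},\qquad s>0.
\]
Then $w\ge1$, and $w$ increases to infinity. The identity
$\varphi^{**}=\varphi$ reads
\begin{equation}\label{eq:dual}
  \omega(t)=\sup_{s>0}s\log\frac{t}{w(s)},\qquad t\ge1.
\end{equation}
As in \cite{RS14}, put $\Omega^\rho_k:=w(\rho k)^k/k!$ and $\Omega^\rho_0:=1$.
Since $\varphi^*$ is convex, $\fW:=\{\Omega^\rho:\rho>0\}$ is a weight matrix.
The classes $\cE^{\{\omega\}}$ and $\cE^{(\omega)}$ of \cite{BMT} are defined by
requiring, for each $K$, that $\|f\|^{\Omega^\rho}_{K,1}<\infty$ for some,
resp.\ all, $\rho$.

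Substituting $\sigma t$ for $t$ in the supremum that defines $w(Hs)$, we see
that
\begin{equation}\label{eq:dilate}
  \omega(\sigma t)\le H(\omega(t)+1)\ \text{ for all }t
  \quad\Longrightarrow\quad
  \sigma w(s)\le e^{1/s}w(Hs)\ \text{ for all }s.
\end{equation}
Each $\sigma\ge1$ admits such an $H$, because $\omega(2t)=O(\omega(t))$. Then
$\sigma^k\Omega^\rho_k\le e^{1/\rho}\Omega^{H\rho}_k$ for all $\rho$ and $k$.
Geometric factors can thus be absorbed by a change of $\rho$, and we recover
the representation $\cE^{[\omega]}=\cE^{[\fW]}$ of \cite[Theorem 5.14]{RS14}.

If $\omega(t)\le Ct$ for all $t$, then $w(s)\ge se^{-C}$, and so
$(\Omega^\rho_k)^{1/k}\ge\rho e^{-C}$. Hence Theorem~\ref{thm:main} applies to
$\fW$, in both cases, whenever $\omega(t)=O(t)$. It remains to express its
conditions in terms of $\omega$. For non-quasianalytic weights the
characterization below is due to Fern\'andez and Galbis \cite{FG}, and
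$(4)\Leftrightarrow(5)$ is classical \cite{Peetre}; see also \cite{Schindl} for
condition (4) in terms of sequences.

\begin{theorem}\label{thm:om}
For a weight function with $\omega(t)=O(t)$ the following are equivalent:
\begin{enumerate}[$(1)$]
  \item $\cE^{\{\omega\}}$ is stable under composition.
  \item $\cE^{(\omega)}$ is stable under composition.
  \item For some $H\ge1$ and all $\rho>0$ we have
        $(\Omega^\rho)^\circ\preceq\Omega^{H\rho}$.
  \item There are $C,t_0>0$ with $\omega(\sigma t)\le C\sigma\omega(t)$ for all
        $\sigma\ge1$ and $t\ge t_0$.
  \item There is a subadditive weight function $\tilde\omega$ with
        $\omega=O(\tilde\omega)$ and $\tilde\omega=O(\omega)$ at infinity.
\end{enumerate}
\end{theorem}

In (5) the normalization $\tilde\omega|_{[0,1]}=0$ is waived, since together
with subadditivity it would force $\tilde\omega=0$.

\begin{proof}
$(4)\Rightarrow(3)$ There is $H\ge1$ with
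$\omega(\sigma t)\le H\sigma(\omega(t)+1)$ for all $\sigma\ge1$ and $t\ge0$.
For $1\le j\le k$, use \eqref{eq:dilate} with $\sigma=k/j$, $s=\rho j$, and
$H\sigma$ in place of $H$. This gives
$w(\rho j)/j\le e^{1/\rho}w(H\rho k)/k$. So
$c(\Omega^\rho,\Omega^{H\rho})<\infty$, and Proposition~\ref{prop:suff} applies.

$(3)\Rightarrow(1)$ and $(3)\Rightarrow(2)$ follow from Theorem~\ref{thm:main}.

$(1)\Rightarrow(4)$ and $(2)\Rightarrow(4)$ By Theorem~\ref{thm:main},
$c(\Omega^\rho,\Omega^\tau)<\infty$ for some $\rho,\tau$. So there is $C$ with
$l\,w(\rho j)\le Cw(\tau lj)$ for all positive integers $j,l$. Taking
$j=\lceil s/\rho\rceil$ and $l=\lceil C\sigma\rceil$ we get, with
$H:=\tau(C+1)(1+1/\rho)$,
\[
  \sigma w(s)\le w(H\sigma s)\qquad\text{for all }\sigma,s\ge1.
\]
Since $w\ge1$, it follows also that $w(Hu)\ge u$ for all $u>0$. By
\eqref{eq:dual}, for $\sigma,t\ge1$,
\[
  \frac{\omega(\sigma t)}{H\sigma}
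  =\sup_{s>0}s\log\frac{\sigma t}{w(H\sigma s)}.
\]
The terms with $s\ge1$ are at most $s\log(t/w(s))\le\omega(t)$. Those with
$s<1$ are at most $s\log(t/s)\le1+\log t$, which is at most $\omega(t)$ for
large $t$.

$(4)\Rightarrow(5)$ Put
$\tilde\omega(t):=\sup_{\sigma\ge1}\omega(\sigma t)/\sigma$. This function is
increasing, convex in $\log t$, and bounded by a multiple of $t$, hence
continuous. We have $\omega\le\tilde\omega\le C\omega$ on $[t_0,\infty)$.
Finally, $\tilde\omega(t)/t=\sup_{u\ge t}\omega(u)/u$ decreases, so
$\tilde\omega$ is subadditive.

$(5)\Rightarrow(4)$ We have
$\tilde\omega(\sigma t)\le\lceil\sigma\rceil\tilde\omega(t)
\le2\sigma\tilde\omega(t)$ for $\sigma\ge1$.
\end{proof}

\end{document}
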